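\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,latexsym,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newtheorem{claim}{Claim}
\newcommand{\LL}{\mathcal L}
\newcommand{\Nm}{\mathrm N}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\begin{document}

\title[Both signs of the Liouville function on $N-x^2$]{Both signs of the Liouville function on $N-x^2$ for every large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every sufficiently large integer is the sum of a square and a positive integer with an odd number of prime factors, and likewise with an even number. We also prove that for large $d$ the first sign change of $\lambda(n^2+d)$ occurs with $n\le\sqrt d\,(\log d)^{17}$. The proofs use the recently obtained zero-free half-plane for Dirichlet $L$-functions.
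\end{abstract}

\section{Introduction}

Is every large integer $N$, other than a square, the sum of a square and a prime? This holds for almost all $N$ \cite{DH}, but a proof for every $N$ is not in sight. Sieves can replace the prime by a number with few prime factors, but they cannot decide whether the number of these factors is odd. A first test is therefore to find, for every large $N$, an integer $n$ for which $N-n^2$ has an odd number of prime factors. We show that such an $n$ exists.

Let $\Omega(m)$ count the prime factors of $m$ with multiplicity, and let $\lambda(m)=(-1)^{\Omega(m)}$ be the Liouville function. Two conjectures lie behind this paper. The first is Conjecture H of \cite{HL}, and the second is from \cite{C}.

\begin{conj}[Hardy and Littlewood]\label{cH}
Every sufficiently large integer is a square or the sum of a square and a prime.
\end{conj}

\begin{conj}[Cassaigne et al.]\label{cC}
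Unless $f\in\mathbb Z[x]$ is a constant multiple of a square, the sequence $\lambda(f(n))$ has infinitely many sign changes.
\end{conj}

Conjecture \ref{cC} weakens the prediction of Chowla \cite{Ch} that $\lambda(f(n))$ has mean zero. Borwein, Choi and Ganguli \cite{BCG} showed that for a quadratic $f$, one sign change beyond an explicit point produces infinitely many. Ter\"av\"ainen \cite{T} treated products of linear factors and some other reducible polynomials. Srinivasan \cite{S} settled the polynomials $x^2+d$ by means of genus theory. In these results $f$ is fixed and $n$ tends to infinity. The integers $n$ of \cite{S} come from Pell equations and carry no useful bound in terms of $d$. They say nothing about $N-x^2$ in the range $n<\sqrt N$, where it is positive.

Questions of this uniform kind have been answered when $f$ has rational roots. Ford and Radziwi\l\l\ \cite{FR} and Matom\"aki and Ter\"av\"ainen \cite{MT} bounded the first sign change of $\lambda$ in a progression. Mangerel \cite{M} proved that $\lambda(a)\lambda(m-a)$ is not constant on $0<a<m$ when $m\ge11$. For $m=2M$ this concerns the polynomial $M^2-x^2$. We know of no such result for irreducible polynomials.

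Our main theorem is the parity form of Conjecture \ref{cH}.

\begin{thm}\label{main}
For every sufficiently large integer $N$ and each $\sigma\in\{1,-1\}$, there is an integer $0\le n<\sqrt N$ with $\lambda(N-n^2)=\sigma$. If $N$ is not a square, there are at least $\sqrt N/(\log N)^{C}$ such integers, where $C$ is an absolute constant.
\end{thm}

For the other sign of the constant term we need a slightly longer range.

\begin{thm}\label{main2}
For every sufficiently large $d$, the function $\lambda(n^2+d)$ takes both signs on $0\le n\le\sqrt d\,(\log d)^{17}$.
\end{thm}

We prove both results for all irreducible monic quadratics of large discriminant (Theorems \ref{real} and \ref{imag}).

Our approach is through binary quadratic forms. A factorization $N-n^2=AC$ gives a form $(A,2n,-C)$, and the reduced forms of this shape are linked in cycles. If $\lambda(N-n^2)$ were constant, we would obtain a function $\psi$ on the class group that agrees with $\lambda$ on ideals of norm up to about $\sqrt N$. We would like to show that $\psi$ behaves like a genus character, since no genus character equals $-1$ at all small split primes. This is easy if every class contains an ideal that remains in range after multiplication by a small split prime, and Theorem \ref{main2} is proved in this way.

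In Theorem \ref{main} there is no such room. The split primes at our disposal have size a large power of $\log N$, while a cycle may have length only about $\log N$. Most cycles may then contain no ideal that is small enough. The main new step is to attach to each class $x$ a graph whose vertices are the small split primes. We join $\fp$ to $\fq$ when the cycle of $x(\fp\fq)^{-1}$ does contain a very small ideal. Duke's theorem and the mixing of the geodesic flow show that two typical vertices are connected by a path of bounded length. It follows that $\psi$ is concentrated on few characters. One of them must then imitate $\lambda$ on large primes, and this is ruled out by a sieve and by genus theory.

The plan of turning a constant sign into a character is that of Mangerel \cite{M}. Graphs built from divisibility by small primes were brought into this subject by Tao \cite{Tao} and by Helfgott and Radziwi\l\l\ \cite{HR}. The use of a short prime sum to isolate few characters follows Matom\"aki and Radziwi\l\l\ \cite{MR}. Mixing has been combined with the distribution of ideal classes since Linnik; see \cite{EMV, AE}.

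We remark on the limits of the method. Our count falls short of the expected $\frac12\sqrt N$ by a power of $\log N$. We do not bound $\Omega(N-n^2)$, and we need the polynomial to be monic. Finally, we rely on the quasi-Riemann hypothesis, Theorem \ref{qrh} below, which is proved in the recent preprint \cite{O}. It is our only recent input. Any fixed zero-free half-plane would serve, with other powers of the logarithm.

\section{Genera and cycles of forms}

Let $\Delta\equiv0,1\pmod4$ be a non-square integer with $|\Delta|$ large. Put $\LL=\log|\Delta|$ and $\chi_\Delta=\left(\frac\Delta\cdot\right)$. The symbol $o(1)$ refers to $|\Delta|\to\infty$, and $\E$ denotes an average. Implied constants may depend on $\varepsilon$ and on fixed test functions.

Let $\mathcal O$ be the order of discriminant $\Delta$ and $\mathrm{Cl}$ its narrow class group. All ideals are invertible, and they are integral unless called fractional. We write $\lambda(\fa)=\lambda(\Nm\fa)$. An ideal is {\it primitive} if no rational integer greater than $1$ divides it. Primitive ideals of norm $A$ correspond to primitive forms $(A,b,C)$ of discriminant $\Delta$, with $b$ taken modulo $2A$. A {\it split prime} is a prime ideal whose norm is a prime $p$ with $\chi_\Delta(p)=1$.

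\begin{thm}[\cite{O}]\label{qrh}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\operatorname{Re}s>7/8$.
\end{thm}

\begin{lemma}\label{primes}
\begin{enumerate}
\item If $\LL^{33/2}\le z\le|\Delta|$, there are $(1+o(1))z/\log z$ split primes with norm in $(z,2z]$. Every non-trivial real character of $\mathrm{Cl}$ has mean $o(1)$ on them.
\item We have $L(s,\chi_\Delta)\ll(|\Delta|(1+|s|))^\varepsilon$ for $\operatorname{Re}s\ge15/16$, and $L(1,\chi_\Delta)\gg1/\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
By genus theory, a real character of $\mathrm{Cl}$ is given on ideals prime to $2\Delta$ by $\fa\mapsto\xi(\Nm\fa)$, where $\xi$ is a real Dirichlet character modulo $4|\Delta|$. Its sum over the split primes above $p\nmid2\Delta$ is $\xi(p)+\xi\chi_\Delta(p)$. If it is non-trivial, then neither $\xi$ nor $\xi\chi_\Delta$ is principal. Theorem \ref{qrh} and the explicit formula give $\sum_{p\le z}\xi(p)\log p\ll z^{7/8}\LL^2$ for every non-principal $\xi$ modulo $4|\Delta|$. With the prime number theorem this proves part 1. Part 2 consists of the usual consequences of a zero-free half-plane; see \cite[Chapters 11 and 13]{MoV}.
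\end{proof}

From now until Theorem \ref{imag} we suppose that $\Delta>0$, and we put $X=\sqrt\Delta/4$. Embed $\mathbb Q(\sqrt\Delta)$ in the ring $\mathbb R^2$ by its two real embeddings. Let $G$ be the set of lattices of covolume $1$ of the form $u\fc$, with $u\in(\mathbb R^\times)^2$ and $\fc$ a fractional ideal. Under multiplication followed by rescaling, $G$ is a compact abelian group, the oriented Arakelov class group \cite{Sch}.

Let $[\fa]\in G$ and $a_t\in G$ be the rescalings of $\fa^{-1}$ and of $(e^t,e^{-t})\mathcal O$. The map $\fa\mapsto[\fa]$ is a homomorphism, trivial on ideals generated by rational numbers. For $x\in G$, the lattice $x[\fa]^{-1}$ is the rescaling of the sublattice $\fa x$. For any lattice $\Lambda$ we write $\Lambda a_t$ for its image under $(v_1,v_2)\mapsto(e^tv_1,e^{-t}v_2)$. The $a_t$ form a circle in $G$ with quotient $\mathrm{Cl}$, and we call its cosets the {\it cycles}. By the class number formula, their total length in the parameter $t$ is
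\[
V=\sqrt\Delta\,L(1,\chi_\Delta).
\]
Integrals and probabilities on $G$ refer to the Haar measure of mass $1$.

To a non-zero vector $v=u\gamma$ of $x=u\fc$ we attach the ideal $\fa(v)=\gamma\fc^{-1}$ and the number $t(v)=\frac12\log|v_1/v_2|$. Then $\Nm\fa(v)=\sqrt\Delta\,|v_1v_2|$, and $\fa(v)$ is primitive exactly when $v$ is. The function $\sqrt\Delta\,v_1v_2$ on $x$ is a primitive integral form of discriminant $\Delta$. Call $v$ {\it positive} if $v_1,v_2>0$. Directly from the definitions,
\begin{equation}\label{dict}
x=[\fa]a_t\iff x\text{ has a positive vector $v$ with }\fa(v)=\fa,\ t(v)=t.
\end{equation}
For a character $\chi$ of $G$ we write $\chi(\fa)=\chi([\fa])$ and $\chi(a_t)=e^{it_\chi t}$. Put
\[
s_\chi=\int_{-1/2}^{1/2}\chi(a_t)\,dt,
\]
so that $\frac12\le s_\chi\le1$ when $|t_\chi|\le1$. Real characters of $G$ are trivial on the circle, so they are characters of $\mathrm{Cl}$.

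\begin{lemma}\label{arcs}
The arcs $\{[\fa]a_t:|t|\le\frac12\}$, for primitive $\fa$ with $\Nm\fa\le X$, are disjoint and have length $1$. For any coefficients $c(\fa)$ supported on these ideals,
\[
\sum_{|t_\chi|\le1}\Big|\sum_\fa c(\fa)\chi(\fa)\Big|^2\ll V\sum_\fa|c(\fa)|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{dict}, an overlap would give a lattice with distinct positive primitive vectors $v,w$ such that $v_1v_2,w_1w_2\le\frac14$ and $|t(v)-t(w)|\le1$. Then
\[
1\le|\det(v,w)|=2\sqrt{v_1v_2w_1w_2}\,|\sinh(t(v)-t(w))|\le\tfrac12\sinh1,
\]
which is false. The inequality is Bessel's inequality for the function equal to $c(\fa)$ on the arc of $\fa$ and to $0$ off the arcs.
\end{proof}

Put $\kappa=L(1,\chi_\Delta)\varphi(\Delta)/\Delta$ and $\kappa'=\kappa\prod_{p\nmid\Delta}(1-p^{-2})$. Note that
\begin{equation}\label{Vk}
\kappa\asymp\kappa',\qquad\kappa\gg\LL^{-2},\qquad V\ll\kappa X\log\LL.
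\end{equation}

\begin{lemma}\label{sub}
There is an absolute constant $0<\delta\le\frac18$ with the following property. Let $W$ be a fixed smooth function with compact support in $(0,\infty)$, let $t_\chi$ lie in a fixed bounded interval, and let $Y\ge\Delta^{1/2-\delta}$. Then
\[
\sum_{(\fa,\Delta)=1}\chi(\fa)W(\Nm\fa/Y)=1_{\chi=1}\,\kappa Y\int W+O(Y\Delta^{-\delta}).
\]
The same holds for the sum over primitive $\fa$, with $\kappa'$ in place of $\kappa$. Moreover, if $y$ is a fixed positive power of $\Delta$, then
\begin{equation}\label{harm}
\sum_{\Nm\fa\le y,\ (\fa,\Delta)=1}\frac1{\Nm\fa}\gg\kappa\log y.
\end{equation}
\end{lemma}

\begin{proof}
On ideals prime to $\Delta$, $\chi$ is a Hecke character of $\mathbb Q(\sqrt\Delta)$ that is trivial on rational integers. These ideals generate a dense subgroup of $G$, so $L(s,\chi)$ has a pole only when $\chi=1$. It is a degree two $L$-function over $\mathbb Q$ of conductor at most $\Delta$.

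Michel and Venkatesh \cite[Theorem 1.1]{MV} prove that $L(\frac12,\pi)\ll C(\pi)^{1/4-\delta_0}$ for automorphic representations of $\mathrm{GL}_1$ and $\mathrm{GL}_2$ over $\mathbb Q$. Here $C(\pi)$ is the analytic conductor and $0<\delta_0\le\frac14$ is absolute. By the Phragm\'en--Lindel\"of principle, $L(s,\chi)\ll|s|\Delta^{1/4-\delta_0}$ on $\operatorname{Re}s=\frac12+\varepsilon$. The Euler factors at primes dividing $\Delta$ contribute $O(\Delta^\varepsilon)$. Passing to primitive ideals multiplies the Dirichlet series by $\prod_{p\nmid\Delta}(1-p^{-2s})$, which is bounded on this line. Mellin inversion gives the error term $O(Y^{1/2+\varepsilon}\Delta^{1/4-\delta_0+\varepsilon})$, and we take $\delta=\delta_0/2$.

For $\chi=1$ we may instead use the line $\operatorname{Re}s=15/16$ and Lemma \ref{primes}. This gives the error term $O(Y^{15/16}\Delta^\varepsilon)$. Summing over dyadic $Y$ between $\sqrt y$ and $y$ yields \eqref{harm}.
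\end{proof}

\section{Distribution of the cycles}

For square-free $q$, let $\mathcal Y_q$ be the space of pairs $(\Lambda,\Lambda')$, where $\Lambda\subset\mathbb R^2$ is a lattice of covolume $1$ and $\Lambda'$ is a sublattice of index $q$. Thus $\mathcal Y_q=\Gamma_0(q)\backslash SL_2(\mathbb R)$, and we give it the invariant probability measure. For $d\mid q$ let $\Lambda_d$ be the rescaling of $\Lambda'+d\Lambda$ to covolume $1$. Each $\Lambda_d$ is distributed according to the invariant measure on $\mathcal Y_1$. Given $\Lambda$, the lattices $\Lambda_p$ with $p\mid q$ are independent and uniform among the $p+1$ possibilities.

Let $\|\Phi\|_k$ be the supremum of the derivatives of $\Phi$ of order at most $k$ along a fixed basis of the Lie algebra. Translation by $a_t$ multiplies $\|\Phi\|_k$ by $O(e^{2k|t|})$. We say that $\Phi$ has {\it height at most} $H$ if it vanishes whenever $\Lambda$ has a non-zero vector shorter than $1/H$.

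We quote three results. First, by the spectral gap for congruence subgroups \cite{KS} and the decay of matrix coefficients \cite{CHH}, there is $c_0>0$ such that, uniformly in $q$,
\begin{equation}\label{mix}
\int_{\mathcal Y_q}\Phi_1(\cdot)\,\Phi_2(\cdot\,a_t)=\int\Phi_1\int\Phi_2+O\big(e^{-c_0|t|}\|\Phi_1\|_1\|\Phi_2\|_1\big).
\end{equation}

Second, for $(g,q)=1$ let $S_g\Phi(\Lambda,\Lambda')$ be the sum of $\Phi$ over the rescaled pairs $(M,M\cap\Lambda')$, where $M$ runs through the sublattices of $\Lambda$ of index $g$. By \cite{KS}, the Hecke operator $S_g$ has norm $O(g^{3/4})$ on the functions of mean zero in $L^2(\mathcal Y_q)$.

Third, let $D$ be a positive fundamental discriminant and $h,q,Y\ge1$. Let $f$ be a smooth function supported on $[Y,2Y]$ with $|f(y)|\le1$ and $y^2|f''(y)|\le1$. Duke, Friedlander and Iwaniec \cite[Theorem 1.1]{DFI} prove that
\begin{equation}\label{dfi}
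\sum_{c\equiv0\,(q)}f(c)\sum_{\substack{b\bmod c\\ b^2\equiv D\,(c)}}e\Big(\frac{hb}c\Big)\ll h^{1/4}(Y+h\sqrt D)^{3/4}D^{\frac18-\frac1{1331}}.
\end{equation}

The next lemma is Duke's theorem \cite{D} with a level structure. We include its deduction from these results, since we need all discriminants and some uniformity. If $q$ is a product of $\omega$ distinct primes with $\chi_\Delta(p)=1$, there are $2^\omega$ ideals $\fq$ of norm $q$, and we put
\[
\mathcal D_\Delta(\Phi)=2^{-\omega}\sum_{\Nm\fq=q}\int_G\Phi(x,\fq x)\,dx.
\]

\begin{lemma}\label{duke}
There is an absolute constant $c>0$ such that, for $q$ as above, $H\ge2$, and smooth $\Phi$ of height at most $H$,
\[
\mathcal D_\Delta(\Phi)=\int_{\mathcal Y_q}\Phi+O\big((qH)^{O(1)}\|\Phi\|_5\,\Delta^{-c}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\|\Phi\|_5=1$. Suppose first that $\Delta$ is fundamental, and let $Z$ be a large fixed power of $qH$. On the support of $\Phi$ the lattice $\Lambda$ has a basis $e_1,e_2$ of length $(qH)^{O(1)}$ with $\Lambda'=\mathbb Ze_1+q\mathbb Ze_2$. Counting the vectors $ie_1+qje_2$ with $(i,qj)=1$ by M\"obius inversion, we find in $[Z,2Z]^2$ a vector of $\Lambda'$ that is primitive in $\Lambda$.

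Let $\phi_0\ge0$ be smooth, supported in $[Z/2,4Z]^2$, and equal to $1$ on $[Z,2Z]^2$. Let $S(\Lambda,\Lambda')$ be the sum of $\phi_0(v)$ over all $v\in\Lambda'$ that are primitive in $\Lambda$. Then $S\ge1$ on the support of $\Phi$. Any such $v$ determines $\Lambda'=\mathbb Zv+q\Lambda$. Hence
\[
\Phi(\Lambda,\Lambda')=\sum_{\substack{v\in\Lambda'\\ v\text{ primitive in }\Lambda}}\phi(\Lambda,v),\qquad
\phi(\Lambda,v)=\phi_0(v)\,\frac\Phi S(\Lambda,\mathbb Zv+q\Lambda).
\]
Complete $v$ to a basis $v,w$ of $\Lambda$ of determinant $1$. The pair $(\Lambda,v)$ has the coordinates
\[
u=v_1v_2,\qquad t=t(v),\qquad\xi=\tfrac12(w_1/v_1+w_2/v_2)\in\mathbb R/\mathbb Z.
\]
In these coordinates the derivatives of $\phi$ of order at most $5$ are $(qH)^{O(1)}$. By Siegel's mean value formula,
\begin{equation}\label{siegel}
\int_{\mathcal Y_q}\Phi=\frac1{\zeta(2)\prod_{p\mid q}(p+1)}\int\phi\,du\,dt\,d\xi.
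\end{equation}

By \eqref{dict}, the pairs $(x,v)$ with $x\in G$ and $v$ positive and primitive correspond to the triples $(A,b\bmod2A,t)$ with $b^2\equiv\Delta\pmod{4A}$. Here $u=A/\sqrt\Delta$ and $\xi=b/2A$. The vector $v$ lies in $\fq x$ for exactly one $\fq$ of norm $q$ if $q\mid A$, and for none otherwise. Therefore
\[
\mathcal D_\Delta(\Phi)=\frac1{2^\omega V}\int\sum_{A\equiv0\,(q)}\ \sum_b\phi\Big(\frac A{\sqrt\Delta},t,\frac b{2A}\Big)\,dt.
\]
Expand $\phi$ in a Fourier series in $\xi$. For $h\ne0$, the $h$th coefficient and its first two derivatives in $u$ are $O((qH)^{O(1)}|h|^{-3})$. Apply \eqref{dfi} with $c=4A$, level $4q$ and frequency $2|h|$, after a dyadic partition. The non-zero frequencies then contribute $O((qH)^{O(1)}\Delta^{1/2-1/1331}/V)$.

For $h=0$, the number of $b$ belonging to a multiple $A$ of $q$ has the Dirichlet series
\[
\frac{\zeta(s)L(s,\chi_\Delta)}{\zeta(2s)}\prod_{p\mid q}\frac2{p^s+1}.
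\]
Move the contour to $\operatorname{Re}s=15/16$ and use Lemma \ref{primes}. The residue at $s=1$ gives exactly \eqref{siegel}, and the remainder is admissible. This settles the fundamental case.

Now let $\Delta=Df^2$ with $D$ fundamental, and let $G_D$ be the group belonging to the maximal order $\mathcal O_D$. Let $M$ be a sublattice of index $g$ in $x\in G_D$. Then $\mathcal O_DM=\fa x$ for an ideal $\fa$ of $\mathcal O_D$, and the multiplier ring of $M$ has conductor $h=g/\Nm\fa$. For given $\fa$ and $h$, these $M$ make up, after rescaling, the fibre of $G_{Dh^2}\to G_D$ over $x[\fa]^{-1}$. This fibre has $\varphi_D(h)=h\prod_{p\mid h}(1-\chi_D(p)/p)$ elements. Put $\Phi_0=\Phi-\int\Phi$, and let $i(n)$ count the ideals of $\mathcal O_D$ of norm $n$. For $g\mid f$ we obtain
\[
\mathcal D_D(S_g\Phi_0)=\sum_{h\mid g}i(g/h)\,\varphi_D(h)\,\mathcal D_{Dh^2}(\Phi_0).
\]
The Dirichlet inverse of $i(n)$ is $O(n^\varepsilon)$, so
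\[
\mathcal D_\Delta(\Phi_0)\ll f^{\varepsilon-1}\max_{g\mid f}|\mathcal D_D(S_g\Phi_0)|.
\]

The function $S_g\Phi$ has height at most $H\sqrt g$, and $\|S_g\Phi\|_5\ll g^2$. If $f\le D^{c_1}$ with $c_1$ small, the fundamental case therefore finishes the proof.

Suppose that $f>D^{c_1}$. Since $S_g$ commutes with derivatives, the Hecke bound and the Sobolev inequality give $S_g\Phi_0\ll(qU)^{O(1)}f^{3/4}$ wherever $\Lambda$ has no non-zero vector shorter than $1/U$. Take $U=f^{c_2}$ with $c_2$ so small that this is $O(q^{O(1)}f^{9/10})$. A primitive vector shorter than $1/U$ in $x\in G_D$ belongs to an ideal of norm at most $\sqrt D/U^2$, and it stays that short for a time $O(\log D)$. So the remaining $x$ have measure $O(D^\varepsilon U^{-2})=O(f^{-c_2})$. On them we use the trivial bound $S_g\Phi_0\ll f^{1+\varepsilon}$. As $f$ exceeds a fixed power of $\Delta$, the lemma follows.
\end{proof}

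\section{Construction of the character $\chi$}

For $b\equiv\Delta\pmod2$ and $|b|<\sqrt\Delta$, put $m(b)=(\Delta-b^2)/4$. Fix a sign $\sigma$. Call $b$ {\it exceptional} if $\lambda(m(b))=\sigma$, and let $E$ be the number of exceptional $b$. In this section we show that a small value of $E$ produces a character that imitates $\lambda$.

\begin{lemma}\label{psi}
There is a function $\psi:G\to\{1,-1\}$ with the following properties.
\begin{enumerate}
\item $\psi([\fa])=\lambda(\fa)$ for every ideal with $\Nm\fa\le X$.
\item $\psi$ is locally constant outside a set of $J$ points, called jumps, where $J\ll(E\sqrt\Delta)^{1/2}\LL^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $v\in x$ a {\it minimum} if $v_1>0$ and no non-zero $w\in x$ has $|w_1|<|v_1|$ and $|w_2|<|v_2|$. We recall the classical theory of continued fractions. Ordered by $t(v)$, the minima form a doubly infinite sequence. Two consecutive minima form a basis of $x$, and their second coordinates have opposite signs. Hence the form of $x$ in this basis is $(A,b,-C)$, where $A$ and $C$ are the norms of the two attached ideals and $AC=m(b)$.

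A primitive $v$ with $v_1>0$ and $|v_1v_2|<\frac12$ is a minimum. Indeed, a vector $w$ as above would give $1\le|\det(v,w)|<2|v_1v_2|$.

Define $\psi(x)=\lambda(\fa(v))$, where $v$ is the first positive minimum with $t(v)\ge0$. Part 1 follows from \eqref{dict} for primitive $\fa$. It then holds in general, since removing a rational factor changes neither $[\fa]$ nor $\lambda(\fa)$.

A jump occurs at $x$ only if some positive minimum $v$ has $t(v)=0$ and the next two minima $v',v''$ satisfy $\lambda(\fa(v))\ne\lambda(\fa(v''))$. In that case one of the bases $v,v'$ and $v',v''$ has an exceptional $b$. A form $(A,b,-C)$ determines the lattice and its basis up to the action of $a_t$ and $O(1)$ symmetries. Thus $J\ll\sum\tau(m(b))$, where the sum is over exceptional $b$ and $\tau$ is the divisor function.

By the Cauchy--Schwarz inequality it remains to show that the sum of $\tau(m(b))^2$ over all $b$ is $O(\sqrt\Delta\,\LL^{O(1)})$. We use the inequality $\tau(m)^2\ll\sum_{d\mid m,\,d\le\sqrt m}\tau(d)^{O(1)}$ from \cite{La}. The number $\rho(d)$ of square roots of $\Delta$ modulo $d$ is multiplicative, and $\rho(p^k)\le4p^{\lfloor k/2\rfloor}$. Hence
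\[
\sum_b\tau(m(b))^2\ll\sqrt\Delta\sum_{d\le\sqrt\Delta}\frac{\rho(d)\tau(d)^{O(1)}}d\ll\sqrt\Delta\prod_{p\le\Delta}\Big(1+\frac{O(1)}p\Big),
\]
as required.
\end{proof}

Let $\delta$ be as in Lemma \ref{sub}, and put $y=\Delta^{\delta/5}$. Let $\mu_\chi(z)$ be the mean of $\chi$ over the split primes with norm in $(z,2z]$. It is real, because $\chi(\bar\fp)=\overline{\chi(\fp)}$.

\begin{thm}\label{char}
There is an absolute constant $C_0$ with the following property. If $E\le\sqrt\Delta\,\LL^{-C_0}$, then some character $\chi$ of $G$ with $|t_\chi|\le1$ satisfies
\begin{equation}\label{triple}
\E_{z_1,z_2}\ \mu_\chi(z_1)\,\mu_\chi(z_2)\,\mu_\chi(z_1z_2)=-1+o(1),
\end{equation}
where $z_1$ and $z_2$ run through the powers of $2$ in $[y,y^2]$.
\end{thm}

\begin{proof}
Put $\alpha=\lceil10/\delta\rceil$ and $P=\LL^\alpha$. Choose $C_0$ so large that Lemma \ref{psi} gives $J\le\sqrt\Delta\,\LL^{-\alpha-3}$. Then $J/V\ll\LL^{-\alpha-2}$. Write $\psi=\sum_\chi\hat\psi(\chi)\chi$, so that $\sum_\chi|\hat\psi(\chi)|^2=1$.

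\begin{claim}
There is a set $\mathcal P$ of $\gg P/\log P$ split primes, with distinct norms in $(P,2P]$, such that
\[
\sum_\chi|\hat\psi(\chi)|^2\Big(1-\big|\E_{\fp\in\mathcal P}\,\chi(\fp)\big|^2\Big)\ll\LL^{-1/3}.
\]
\end{claim}

Let $\ell=2\alpha+2$. By Lemma \ref{primes} we may divide the primes $p\in(P,2P]$ with $\chi_\Delta(p)=1$ into sets $\mathcal P_0,\dots,\mathcal P_{\ell-1}$, each of size $\asymp P/\log P$. For each such $p$ choose one of the two primes above it, independently and at random, and denote it by the corresponding letter $\fp$.

Fix a smooth $\phi\ge0$ supported in $[\frac1{10},\frac15]^2$ with $\int\phi=\zeta(2)$. For a lattice $\Lambda$ of covolume $1$ put
\[
F(\Lambda)=P\sum_{v\in\Lambda\text{ primitive}}\phi(\sqrt P\,v).
\]
At most one term is non-zero, so $\|F\|_5\ll P$. Moreover $F$ has height $O(\sqrt P)$, and its mean is $1$ by Siegel's formula.

Let $B$ be a large constant, and put
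\begin{gather*}
R=\lfloor\LL^{1/2}\rfloor,\qquad\theta=B\log P,\qquad T_i=B^iR\theta,\\
\mathcal T_i=\{T_i+j\theta:1\le j\le R\}\qquad(1\le i\le\ell).
\end{gather*}
Let $T=2T_\ell+1$, so that $T\ll\LL^{1/2}\log\LL$. Call $x\in G$ {\it good} if $x[\fp]^{-1}a_t$ is not a jump for any $|t|\le T$ and any split prime $\fp$ of norm at most $2P$. The probability that $x$ is not good is $O(PTJ/V)=O(1/\LL)$.

Suppose that $x$ is good, that $\fp,\fq$ are two of the chosen primes, and that $F(x[\fp\fq]^{-1}a_t)>0$ for some $t$ in one of the $\mathcal T_i$. By \eqref{dict} we have $x[\fp\fq]^{-1}a_{t'}=[\fb]$, where $|t'|\le T$ and $\Nm\fb\le X/2P$. Then $x[\fp]^{-1}a_{t'}=[\fq\fb]$ and $x[\fq]^{-1}a_{t'}=[\fp\fb]$. By Lemma \ref{psi}, $\psi$ equals $-\lambda(\fb)$ at both points. Hence
\begin{equation}\label{edge}
\psi(x[\fp]^{-1})=\psi(x[\fq]^{-1}).
\end{equation}

Fix distinct $p_0,p_\ell\in\mathcal P_0$. We count paths from $\fp_0$ to $\fp_\ell$ by
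\[
\Pi(x)=\E\prod_{i=1}^\ell F\big(x[\fp_{i-1}\fp_i]^{-1}a_{t_i}\big),
\]
where the average is over $p_i\in\mathcal P_i$ for $0<i<\ell$ and over $t_i\in\mathcal T_i$. If $x$ is good and $\Pi(x)>0$, then $\ell$ applications of \eqref{edge} give $\psi(x[\fp_0]^{-1})=\psi(x[\fp_\ell]^{-1})$. We compute two moments of $\Pi$, with respect to $x$ and to the random choice of the prime ideals.

Expand $\Pi^2$, and mark the variables of the second factor with a dash, so that $p_0'=p_0$ and $p_\ell'=p_\ell$. Put $d_i=p_{i-1}p_i$ and $d_i'=p'_{i-1}p'_i$, and let $q$ be the product of the distinct primes that occur. The mean of the corresponding term is $\mathcal D_\Delta(\Phi)$, where
\[
\Phi=\prod_{i=1}^\ell\Phi_i,\qquad\Phi_i=F(\Lambda_{d_i}a_{t_i})\,F(\Lambda_{d'_i}a_{t'_i}).
\]
The level $q$, the height of $\Phi$ and $\|\Phi\|_5$ are all at most $e^{O(T)}=\Delta^{o(1)}$. By Lemma \ref{duke}, $\mathcal D_\Delta(\Phi)=\int\Phi+O(\Delta^{-c/2})$.

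For $j=\ell,\dots,2$ in turn, apply \eqref{mix} with $t=T_j$ to the functions $\Phi_1\cdots\Phi_{j-1}$ and $\Phi_j(\cdot\,a_{-T_j})$. Their norms $\|\cdot\|_1$ are at most $P^{O(1)}e^{4T_{j-1}}$ and $P^{O(1)}e^{2R\theta}$, while $T_j=BT_{j-1}$ and $T_{j-1}\ge R\theta$. If $B$ is large, we obtain
\[
\int\Phi=\prod_{i=1}^\ell\int\Phi_i+O(e^{-R}).
\]
The same argument with a single path shows that $\Pi$ has mean $1+O(1/\LL)$.

There are three cases for $\int\Phi_i$. If $t_i\ne t_i'$, then \eqref{mix} gives $\int\Phi_i=1+O(P^2e^{-c_0\theta})=1+O(1/P)$. If $t_i=t'_i$ and $d_i=d'_i$, then $\int\Phi_i=\int F^2\ll P$. In the remaining case, $t_i=t'_i$ and $d_i\ne d'_i$, we show that $\int\Phi_i\ll1$.

Let $H_n$ denote averaging over the rescaled sublattices of square-free index $n$, and let $g=(d_i,d'_i)$. Given $\Lambda_g$, the lattices $\Lambda_{d_i}$ and $\Lambda_{d'_i}$ are independent, so
\[
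\int\Phi_i=\int H_{d_i/g}F\cdot H_{d'_i/g}F.
\]
We have $H_{pp'}=H_{p'}H_p$, and $H_{p'}$ is a contraction on $L^2$. It therefore suffices to show that $\int(H_pF)^2\ll1$ for $p\in(P,2P]$. A sublattice of index $p$ in $\Lambda$ contributes to $H_pF(\Lambda)$ only if it has a primitive vector $v$ of length $O(1)$. There are $O(1)$ such $v$ that are primitive in $\Lambda$, and each lies in just one of the $p+1$ sublattices. Together they contribute $O(1)$. Otherwise $v/p\in\Lambda$, so $\Lambda$ has a non-zero vector of length $O(1/P)$. This event has probability $O(P^{-2})$, and on it we have $H_pF\ll P$. The required bound follows.

Averaging over $t_i$ and $t'_i$, we conclude that the mean of $\Pi^2$ is at most
\begin{equation}\label{second}
\E\prod_{i=1}^\ell\Big(1+O\Big(\frac1R\Big)+O\Big(\frac PR\Big)1_{d_i=d'_i}\Big)+O\Big(\frac1\LL\Big),
\end{equation}
where the average is over the $p_i$ and $p'_i$. The equation $d_i=d'_i$ forces $p_{i-1}=p'_{i-1}$ and $p_i=p'_i$. For $0<j<\ell$ the events $p_j=p'_j$ are independent and have probability $O(\log P/P)$.

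Let $I\subseteq\{1,\dots,\ell\}$ be non-empty, and suppose that $d_i=d'_i$ for all $i\in I$. A maximal run of $k$ consecutive elements of $I$ involves $k+1$ indices $j$. At most one of these is $0$ or $\ell$, unless $I$ is the whole set. So a proper subset $I$ contributes $O((\log P/R)^{|I|})$ to \eqref{second}. The whole set contributes
\[
O\big((P/R)^\ell(\log P/P)^{\ell-1}\big)=O(\LL^{-1}(\log P)^\ell),
\]
by the choice of $\ell$. Hence $(\Pi-1)^2$ has mean $O(\LL^{-1/3})$, and $\Pi$ vanishes with probability $O(\LL^{-1/3})$.

Now average over $p_0$ and $p_\ell$. For some choice of the prime ideals, the set $\mathcal P$ of the chosen ideals above $\mathcal P_0$ satisfies
\[
\E_{\fp,\fq\in\mathcal P}\int_G\big|\psi(x[\fp]^{-1})-\psi(x[\fq]^{-1})\big|^2dx\ll\LL^{-1/3}.
\]
By Parseval's identity, this is Claim 1.

\begin{claim}
There are a set $\mathcal X$ of at most $\Delta^{\delta/10}$ characters with $|t_\chi|\le1$, and numbers $c_\chi$ with $1\ll\sum_{\chi\in\mathcal X}|c_\chi|^2\le1$, such that
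\[
r(\fa)=\lambda(\fa)-\sum_{\chi\in\mathcal X}c_\chi\chi(\fa)\quad\text{satisfies}\quad
\sum_{\substack{\Nm\fa\le X\\ \fa\text{ primitive}}}|r(\fa)|^2\ll V\LL^{-1/3}.
\]
\end{claim}

Let $\mathcal X$ consist of the $\chi$ with $|t_\chi|\le1$ and $|\E_{\fp\in\mathcal P}\chi(\fp)|\ge\frac12$. Put $k=\lfloor\log X/\log2P\rfloor$. A product of $k$ elements of $\mathcal P$ is primitive, has norm at most $X$, and arises in at most $k!$ ways. Lemma \ref{arcs} applied to $(\E_{\fp\in\mathcal P}\chi(\fp))^k$ gives
\[
|\mathcal X|\ll\frac{4^kk!\,V}{|\mathcal P|^k}\ll\frac{PV}X\,\big(O(k\log P)\big)^k=X^{1/\alpha+o(1)}.
\]
Thus $|\mathcal X|\le\Delta^{\delta/10}$.

For $0\le t\le1$ we have $\int_G|\psi(xa_t)-\psi(x)|^2dx\le4J/V$. Averaging over $t$, we see that the characters with $|t_\chi|>1$ contribute $O(J/V)$ to $\sum|\hat\psi(\chi)|^2$. Together with Claim 1, this shows that $\psi_0=\sum_{\chi\in\mathcal X}\hat\psi(\chi)\chi$ satisfies $\int_G|\psi-\psi_0|^2\ll\LL^{-1/3}$.

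Take $c_\chi=s_\chi\hat\psi(\chi)$. For primitive $\fa$ with $\Nm\fa\le X$, Lemma \ref{psi} gives
\[
r(\fa)=\int_{-1/2}^{1/2}(\psi-\psi_0)([\fa]a_t)\,dt,
\]
with an additional error of at most $2$ if the arc of $\fa$ contains a jump. The arcs are disjoint, so the sum in Claim 2 is $O(V\int_G|\psi-\psi_0|^2+J)$. This proves the claim.

Now choose $z_1,z_2$ at random as in the theorem. Then choose split primes $\fp_1,\fp_2,\fp_3$ independently and uniformly, with norms in $(z_1,2z_1]$, $(z_2,2z_2]$ and $(z_1z_2,2z_1z_2]$ respectively.

\begin{claim}
We have $\sum_{\chi\in\mathcal X}|c_\chi|^2\,\E\,|\chi(\fp_1\fp_2)+\chi(\fp_3)|^2=o(1)$.
\end{claim}

Since $\lambda(\fp_1\fp_2\fb)+\lambda(\fp_3\fb)=0$ for every ideal $\fb$, we have
\[
\sum_{\chi\in\mathcal X}c_\chi\big(\chi(\fp_1\fp_2)+\chi(\fp_3)\big)\chi(\fb)=-r(\fp_1\fp_2\fb)-r(\fp_3\fb).
\]
Put $Y=X/(4z_1z_2)$, so that $Y\ge\Delta^{1/2-\delta}$. Fix a non-zero smooth function $0\le W\le1$ supported in $[\frac12,1]$. Take the square of the absolute value of both sides, multiply by $W(\Nm\fb/Y)$, and sum over the primitive $\fb$ prime to $\Delta$. By Lemma \ref{sub} the off-diagonal terms on the left are negligible, because $|\mathcal X|\Delta^{-\delta}=o(\kappa)$. We obtain
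\begin{equation}\label{bess}
\sum_{\chi\in\mathcal X}|c_\chi|^2|\chi(\fp_1\fp_2)+\chi(\fp_3)|^2\ll\frac{z_1z_2}{\kappa X}\sum_\fb\big(|r(\fp_1\fp_2\fb)|^2+|r(\fp_3\fb)|^2\big),
\end{equation}
where $\Nm\fb\le Y$. All the ideals on the right have norm at most $X$.

By Lemma \ref{primes}, a given pair $(\fp_1,\fp_2)$ is chosen with probability $O(1/z_1z_2)$, and so is a given $\fp_3$. An ideal of norm at most $X$ has $O(1)$ prime factors of norm greater than $y$. So the mean of the right side of \eqref{bess} is $O((\kappa X)^{-1}\sum|r(\fa)|^2)$. Here $\fa$ runs through the ideals of norm at most $X$, prime to $\Delta$, that are either primitive or divisible by a rational prime greater than $y$.

By Claim 2 and \eqref{Vk}, the primitive ideals contribute $O(\LL^{-1/3}\log\LL)$. The others number $O(X^{1+\varepsilon}/y)$, and each has $|r(\fa)|^2\ll|\mathcal X|$. They contribute $O(\Delta^{\varepsilon-\delta/10})$. This proves Claim 3.

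As $\sum|c_\chi|^2\gg1$, some $\chi\in\mathcal X$ satisfies $\E|\chi(\fp_1\fp_2)+\chi(\fp_3)|^2=o(1)$. Expanding the square gives \eqref{triple}.
\end{proof}

\section{Sign changes for $\lambda(N-x^2)$ and $\lambda(x^2+d)$}

We first show that the character of the last section cannot exist. Theorem \ref{qrh} does not cover its $L$-function, so we use a sieve to reduce to genus characters.

\begin{lemma}\label{nochar}
If $\Delta$ is large, no character of $G$ with $|t_\chi|\le1$ satisfies \eqref{triple}.
\end{lemma}

\begin{proof}
Suppose that $\chi$ satisfies \eqref{triple}. The three factors there lie in $[-1,1]$, and we draw two conclusions. First, $\mu_\chi(z)=-1+o(1)$ for some $z\in[y,y^4]$. Second, $\E_{z_1}|\mu_\chi(z_1)|=1-o(1)$, and so the random prime $\fp_1$ of Claim 3 satisfies
\begin{equation}\label{sq}
\E\,|\chi(\fp_1)^2-1|^2=o(1).
\end{equation}
Let $M$ be a large constant.

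Suppose that $\chi$ has order at most $2M$. Then $\chi(\fp)=-1$ for a proportion $1-o(1)$ of the split primes with norm in $(z,2z]$. So $\chi$ has even order, say $2j$. The non-trivial real character $\chi^j$ is constant on these primes, contrary to Lemma \ref{primes}.

We may therefore assume that $\chi^{2j}\ne1$ for $0<|j|<M$. Consider the non-negative function
\[
\mathcal F(\fa)=\frac1M\Big|\sum_{j=0}^{M-1}\chi(\fa)^{2j}\Big|^2=\sum_{|j|<M}\Big(1-\frac{|j|}M\Big)\chi(\fa)^{2j}.
\]
Let $k=\lceil5/\delta\rceil$, and let $\fa$ be a product of $k$ independent copies of $\fp_1$. By \eqref{sq}, $\mathcal F(\fa)$ has mean $M-o(1)$. A given ideal $\fa$ occurs with probability $O(1/\Nm\fa)$. Hence
\begin{equation}\label{low}
M\ll\sideset{}{^*}\sum_{y^k<\Nm\fa\le(2y^2)^k}\frac{\mathcal F(\fa)}{\Nm\fa},
\end{equation}
where the star restricts to ideals prime to $\Delta$ that have no prime factor of norm at most $y$.

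Let $w_\fd$ be the Selberg sieve weights on the square-free ideals prime to $\Delta$ of norm at most $y$. Write $\operatorname{lcm}(\fd,\fe)$ as $\fd\cap\fe$. Then $w_{\mathcal O}=1$ and $|w_\fd|\le1$, and by \eqref{harm},
\[
\sum_{\fd,\fe}\frac{w_\fd w_\fe}{\Nm(\fd\cap\fe)}\le\Big(\sum_{\Nm\fd\le y,\ (\fd,\Delta)=1}\frac1{\Nm\fd}\Big)^{-1}\ll\frac1{\kappa\log y}.
\]
Fix a smooth $W\ge1_{[1,2]}$ with compact support in $(0,\infty)$, and let $Y\ge y^k\ge\Delta$. Then
\[
\sideset{}{^*}\sum_{Y<\Nm\fa\le2Y}\mathcal F(\fa)\le\sum_{(\fa,\Delta)=1}\mathcal F(\fa)\Big(\sum_{\fd\mid\fa}w_\fd\Big)^2W\Big(\frac{\Nm\fa}Y\Big).
\]
Expand the right side and apply Lemma \ref{sub} with length $Y/\Nm(\fd\cap\fe)$. Only $j=0$ gives a main term, and we obtain the bound
\[
O(Y/\log y)+O_M(Y\Delta^{-\delta}\LL^{O(1)}).
\]
There are $O(\log y)$ dyadic ranges in \eqref{low}. Thus $M\ll1+o(1)$ with an implied constant independent of $M$, which is false when $M$ is large.
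\end{proof}

Theorem \ref{char} and Lemma \ref{nochar} together give the following result. It describes the values of a monic quadratic between its two real roots.

\begin{thm}\label{real}
Let $\Delta$ be a sufficiently large non-square discriminant and let $\sigma=\pm1$. There are more than $\sqrt\Delta\,(\log\Delta)^{-C_0}$ integers $b\equiv\Delta\pmod2$ with $|b|<\sqrt\Delta$ and $\lambda((\Delta-b^2)/4)=\sigma$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
If $N$ is not a square, apply Theorem \ref{real} with $\Delta=4N$ and $b=\pm2n$. If $N=M^2$, the numbers $\lambda(N-n^2)$ with $|n|<M$ are the numbers $\lambda(a)\lambda(2M-a)$ with $0<a<2M$. These take both signs when $2M\ge11$, by Mangerel's theorem \cite{M}.
\end{proof}

Finally we turn to negative discriminants. Here the additional logarithms give room for a direct argument with genus characters.

\begin{thm}\label{imag}
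Let $\Delta<0$ be a discriminant with $|\Delta|$ sufficiently large. Then $\lambda((b^2-\Delta)/4)$ takes both signs on the integers $b\equiv\Delta\pmod2$ with $|b|\le4\sqrt{|\Delta|}\,\LL^{33/2}$.
\end{thm}

\begin{proof}
Put $P=2\LL^{33/2}$ and $B=2P\sqrt{|\Delta|}$. Suppose that $\lambda((b^2-\Delta)/4)=\sigma$ whenever $|b|\le B$. Let $\mathcal P$ be the set of split primes with norm in $(P/2,P]$.

We first show that $\sigma=1$. Some power of a prime in $\mathcal P$ has norm $A$ with $\sqrt{|\Delta|}/2P<A\le\sqrt{|\Delta|}/2$. It gives a form $(A,b,C)$ with $|b|\le A$ and $C\le\frac58P\sqrt{|\Delta|}$. The values of $(x^2-\Delta)/4$ at $x=b$, $b+2A$ and $b+2C$ are
\[
AC,\qquad A(A+b+C),\qquad C(A+b+C).
\]
The three arguments are at most $B$ in absolute value, and the product of the three values is a square. Hence $\sigma^3=1$.

For $x\in\mathrm{Cl}$, let $\psi(x)$ be the value of $\lambda$ at the first coefficient of the reduced form in $x$. A primitive ideal in $x$ of norm $A\le B$ gives a form $(A,b,C)$ with $|b|\le A$, and $\lambda(A)=\lambda(C)$ since $\sigma=1$. If $C<A$, we pass to the equivalent form $(C,-b,A)$ and repeat. The process ends at a form whose first coefficient is that of the reduced form. Therefore $\lambda(\fa)=\psi(x)$ for all primitive $\fa\in x$ of norm at most $B$, and hence for all $\fa\in x$ of norm at most $B$.

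Every class contains an ideal of norm at most $\sqrt{|\Delta|}$. It follows that $\psi(\fp x)=-\psi(x)$ for all $x\in\mathrm{Cl}$ and all $\fp\in\mathcal P$. So the subgroup $H$ generated by $\mathcal P$ has a real character $\eta$ that equals $-1$ on $\mathcal P$.

By Lemma \ref{primes}, no non-trivial real character of $\mathrm{Cl}$ is trivial on $H$. Thus the index $j$ of $H$ is odd. Then $x\mapsto\eta(x^j)$ is a real character of $\mathrm{Cl}$ that equals $-1$ on all of $\mathcal P$. This contradicts Lemma \ref{primes}.
\end{proof}

Theorem \ref{main2} follows on taking $\Delta=-4d$ and $b=\pm2n$.

\end{document}
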